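# A Short Proof of Bourgain's Moment Inequality for Curved Hypersurfaces

Claude

*Autonomous unpublished manuscript*

## (0). Summary

Let $S\subset\mathbb R^n$, $n\ge2$, be a compact $C^2$ hypersurface, possibly with boundary, whose second fundamental form is positive definite. Write $e(t)=e^{2\pi it}$. For smooth $S$, Bourgain [B] proved that

$$
\Big\|\sum_{z\in\mathbb Z^n\cap DS}a_z\,e(x\cdot z)\Big\|_{L^p(\mathbb T^n)}\le C_\varepsilon D^\varepsilon\Big(\sum|a_z|^2\Big)^{1/2},\qquad p\le\frac{2n}{n-1},\quad D\ge1. \tag{0.1}
$$

He deduced this from what is now called the decoupling inequality,

$$
\Big\|\sum f_\alpha\Big\|_p\le C_\varepsilon\delta^{-\varepsilon}\Big(\sum\|f_\alpha\|_p^2\Big)^{1/2},\qquad p=\frac{2n}{n-1}, \tag{0.2}
$$

where the $f_\alpha$ have their spectra in the $\delta^2$-neighborhoods of disjoint $\delta$-caps of $S$. This note proves (0.1) and (0.2) in every dimension, endpoint included. Beyond elementary Fourier analysis, only the Loomis–Whitney inequality is assumed.

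The argument of [B] depends on the multilinear restriction theorem of [B-C-T]. So does that of Bourgain and Demeter [B-D], whose larger range $p\le\frac{2(n+1)}{n-1}$ is not treated here. The multilinear theorem is usually derived from the multilinear Kakeya inequality by an induction on wave packets. The Kakeya inequality has a short proof by Guth [G] and recent proofs by optimal transport [H-J], [Br-C]. Bejenaru [Be] proved the restriction estimate directly, by an induction which localizes the waves and keeps track of frequency margins and tails. For the paraboloid in $\mathbb R^3$ there is now an elementary proof of sharp $L^4$ decoupling ([O-R]; see also [L-X]), but its key lemma fails in higher dimensions ([O-R], Remark 2.3).

Our main observation is that the induction can be run on $|F|^2$ instead of $F$. If the spectrum of $F$ lies in a small cap with normal $N$, then the spectrum of the nonnegative function $|F|^2$ lies in a thin *cone* around $N^\perp$. Convolution preserves both positivity and this condition exactly. So we may smooth $|F|^2$ repeatedly, using Loomis–Whitney once per step, with no tubes, wave packets or error terms. The two lemmas of §1 replace the multilinear theory.

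A second simplification is to encode the curvature in one inequality, (2.2), which visibly survives rescaling and restriction to hyperplanes. The scales $K_1\ll\dots\ll K_n$ of [B], its intermediate $k$-linear estimates and its locally constant majorants are then not needed. Nor is any approximation of $S$ by paraboloids.

Several ingredients are borrowed. The division into transverse and narrow terms is due to Bourgain and Guth [B-G], and its iteration by rescaling to [B]. The narrow term is treated by induction on the dimension, as in [B-D]. Paying one Loomis–Whitney constant for each of a sequence of widely spaced scales is the idea of [G] and [Be], the works closest to §1. The averaging over translates in Lemma 1 is Ball's device from the theory of Brascamp–Lieb inequalities (cf. [B-B-F-L], §3). Examining the spectrum of $|F|^2$ scale by scale is also the basis of the high-low method [G-M-W].

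## (1). A Multilinear Inequality for Nonnegative Functions

Write $\operatorname{spec}f=\operatorname{supp}\hat f$. Every function whose spectrum is mentioned is a Schwartz function with compact spectrum. Fourier inversion and Plancherel's theorem give

$$
\|g\|_\infty\le|\operatorname{spec}g|\,\|g\|_1,\qquad \|g\|_p\le|\operatorname{spec}g|^{\frac12-\frac1p}\|g\|_2\quad(p\ge2). \tag{1.1}
$$

Inversion also shows that, for a linear surjection $P$, the function $t\mapsto g(x+P^*t)$ has spectrum in $P(\operatorname{spec}g)$.

The Loomis–Whitney inequality [L-W], which follows from repeated use of Hölder's inequality, states that if $H_j\ge0$ does not depend on $x_j$, then

$$
\int_{\mathbb R^n}\prod_{j=1}^nH_j^{\frac1{n-1}}\le\prod_{j=1}^n\Big(\int_{\mathbb R^{n-1}}H_j\Big)^{\frac1{n-1}}. \tag{1.2}
$$

Fix $\psi>0$ on $\mathbb R^n$ with $\int\psi=1$ and $\operatorname{spec}\psi\subset\{\sum|\zeta_i|\le1\}$. (Convolve a Gaussian with $|\chi|^2$, where $\chi$ has small spectrum, and normalize.) Put $\psi_r(x)=r^{-n}\psi(x/r)$. Fix $1\le q\le\frac n{n-1}$, and for $u_1,\dots,u_n\ge0$ denote

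$$
\Lambda(u_1,\dots,u_n)=\big\|(u_1\cdots u_n)^{1/n}\big\|_q .
$$

**Lemma 1.** *Let $u_j\ge0$ and $\operatorname{spec}u_j\subset\{|\zeta_j|\le1/r\}$ for $1\le j\le n$. Then, with $C_0=4/\|\psi\|_q$,*

$$
\Lambda(u_1,\dots,u_n)\le C_0\,\Lambda(u_1*\psi_r,\dots,u_n*\psi_r).
$$

**Proof.** By scaling, take $r=1$. Fix $y$ and let $G_j(x)=u_j(x)\psi(y-x)$, so that $\int G_j=u_j*\psi(y)$. On each line parallel to the $x_j$-axis, $G_j$ has spectrum in $[-2,2]$. Hence $G_j\le4\int G_j\,dx_j$ by (1.1). It follows that

$$
\big\|(G_1\cdots G_n)^{1/n}\big\|_q\le4\prod_j\big(u_j*\psi(y)\big)^{1/n}.
$$

Indeed, this holds for $q=\frac n{n-1}$ by (1.2), for $q=1$ by Hölder's inequality, and therefore for all $q$ in between. Now take the $L^q$-norm in $y$. The left side becomes $\|\psi\|_q\Lambda(u_1,\dots,u_n)$. ∎

Given $\varepsilon>0$, fix $B\ge2$ with $B^\varepsilon\ge C_0$.

**Lemma 2.** *Let $N_1,\dots,N_n$ be a basis of $\mathbb R^n$ and put $\|\zeta\|=\sum_j|\zeta\cdot N_j|$. Let $0<\delta\le1$ and $M>0$. Assume $u_j\ge0$ and*

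$$
\|\zeta\|\le M,\qquad|\zeta\cdot N_j|\le\max\big(\|\zeta\|/B,\ M\delta\big)\qquad\text{for }\zeta\in\operatorname{spec}u_j. \tag{1.3}
$$

*Then there is a probability density $W$ with spectrum in $\{\|\zeta\|\le BM\delta\}$ such that*

$$
\Lambda(u_1,\dots,u_n)\le C_0\delta^{-\varepsilon}\Lambda(u_1*W,\dots,u_n*W). \tag{1.4}
$$

**Proof.** A linear change of variables multiplies both sides of (1.4) by the same factor. So we may assume that $M=1$ and that $(N_j)$ is the standard basis. Define $m$ by $B^m\le1/\delta<B^{m+1}$.

Apply Lemma 1 successively with $r=1,B,\dots,B^m$. The first application is allowed because $\|\zeta\|\le1$. After convolution with $\psi_{B^{k-1}}$, where $1\le k\le m$, all spectra lie in $\{\|\zeta\|\le B^{1-k}\}$. They still satisfy (1.3), so the $j$-th one lies in $\{|\zeta_j|\le B^{-k}\}$. This allows the next application.

We arrive at (1.4) with $W=\psi_1*\psi_B*\dots*\psi_{B^m}$, since $C_0^m\le B^{m\varepsilon}\le\delta^{-\varepsilon}$ and $B^{-m}\le B\delta$. ∎

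## (2). The Decoupling Inequality

Let $n=d+1$. We regard a frequency $\zeta=(\zeta',\zeta_n)\in\mathbb R^d\times\mathbb R$ as the affine function

$$
\zeta[v]=\zeta\cdot(v,1)=\zeta'\cdot v+\zeta_n,\qquad v\in\mathbb R^d .
$$

For example, the point $\zeta=(2w,-|w|^2)$ of a paraboloid has normal $(w,1)$ and satisfies $|v|^2-\zeta[v]=|v-w|^2$. We retain only an approximate form of this identity.

Let $A\ge1$ and $0<\delta\le1$. An *$(A,\delta)$-family* consists of finitely many functions $f_\alpha$ on $\mathbb R^{d+1}$ and points $v_\alpha\in\mathbb R^d$, $|v_\alpha|\le1$, such that

$$
\text{each ball of radius $\delta$ contains $v_\alpha$ for at most $A$ indices $\alpha$,} \tag{2.1}
$$

and such that, for some function $h:\mathbb R^d\to\mathbb R$,

$$
A^{-1}\le\frac{h(v)-\zeta[v]}{|v-v_\alpha|^2+\delta^2}\le A\qquad\text{for all $\alpha$, }\ \zeta\in\operatorname{spec}f_\alpha,\ v\in\mathbb R^d. \tag{2.2}
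$$

No regularity of $h$ is required. Fix $2\le p<\infty$ and let $\mathcal D_d(A,\delta)$ be the least $\mathcal D$ such that all these families satisfy

$$
\Big\|\sum f_\alpha\Big\|_p\le\mathcal D\Big(\sum\|f_\alpha\|_p^2\Big)^{1/2}. \tag{2.3}
$$

Constants $C,C_1,C_2$ may depend on $d,p,A,\varepsilon$. Dependence on the parameter $K$ introduced below is always displayed. A family has at most $C\delta^{-d}$ members, so

$$
\mathcal D_d(A,\delta)\le C\delta^{-d/2}. \tag{2.4}
$$

In Lemmas 3–5, an $(A,\delta)$-family is given and $d\ge1$.

**Lemma 3.**

*(i) If all $v_\alpha$ lie in a ball of radius $\rho\ge\delta$, then (2.3) holds with $\mathcal D=\mathcal D_d(A,\delta/\rho)$.*

*(ii) If all $v_\alpha$ lie within $L\delta$ of an affine hyperplane $H\subset\mathbb R^d$, then (2.3) holds with $\mathcal D=\mathcal D_{d-1}(A',\delta)$, where $A'$ depends only on $A,L,d$.*

**Proof.** (i) Let $b$ be the center of the ball. Define an invertible linear map $P$ by $(P\zeta)[w]=\rho^{-2}\zeta[b+\rho w]$. The functions $f_\alpha\circ P^*$ form an $(A,\delta/\rho)$-family, with the points $(v_\alpha-b)/\rho$ and the function $\rho^{-2}h(b+\rho w)$. The Jacobian cancels in (2.3).

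(ii) Let $\iota:\mathbb R^{d-1}\to H$ be an isometry sending $0$ to the point of $H$ nearest the origin. Define a linear surjection $P:\mathbb R^{d+1}\to\mathbb R^d$ by $(P\zeta)[w]=\zeta[\iota(w)]$. Let $\iota(w_\alpha)$ be the orthogonal projection of $v_\alpha$ on $H$. Then $|w_\alpha|\le1$ and

$$
|w-w_\alpha|^2\le|\iota(w)-v_\alpha|^2\le|w-w_\alpha|^2+L^2\delta^2 .
$$

Hence, for every $x$, the functions $t\mapsto f_\alpha(x+P^*t)$ on $\mathbb R^d$ form an $(A',\delta)$-family, with the points $w_\alpha$ and the function $h\circ\iota$. Apply (2.3) to this family. Then take the $L^p$-norm in $x$ over the line $\ker P$ and use Minkowski's inequality. ∎

**Lemma 4.** *Let $\zeta\in\operatorname{spec}f_\alpha-\operatorname{spec}f_\beta$ and $\rho=|v_\alpha-v_\beta|+\delta$. Then*

$$
|\zeta[v_\alpha]|\le C\rho^2,\qquad|\zeta'|\le C\rho,\qquad\rho\le C\max(|\zeta'|,\delta). \tag{2.5}
$$

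**Proof.** Write $\zeta=\xi-\eta$ with $\xi\in\operatorname{spec}f_\alpha$ and $\eta\in\operatorname{spec}f_\beta$, so that

$$
\zeta[v]=\big(h(v)-\eta[v]\big)-\big(h(v)-\xi[v]\big).
$$

By (2.2), this affine function is bounded by $5A\rho^2$ in absolute value on the ball $|v-v_\alpha|\le\rho$. The first two bounds follow. With $s=|v_\alpha-v_\beta|$, (2.2) also gives

$$
s|\zeta'|\ge\zeta[v_\alpha]-\zeta[v_\beta]\ge2A^{-1}s^2-2A\delta^2 .
$$

Thus $s\le2A\delta$ or $s\le A|\zeta'|$, which proves the third bound. ∎

Let $2\le K\le1/\delta$, and let $\mathcal T$ be a maximal $\frac1K$-separated subset of the closed unit ball of $\mathbb R^d$. Assign each $\alpha$ to one $\tau\in\mathcal T$ with $|v_\alpha-\tau|\le\frac1K$. Let $F_\tau$ be the sum of the $f_\alpha$ assigned to $\tau$.

If $\alpha$ and $\beta$ are both assigned to $\tau$, then $\rho\le3/K$ in Lemma 4, and $|\zeta[\tau]|\le|\zeta[v_\alpha]|+|\zeta'|/K\le C\rho/K$. We obtain the cone condition

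$$
|\zeta|\le C_1,\qquad|\zeta[\tau]|\le\frac{C_1}K\max(|\zeta'|,\delta)\qquad\text{for }\zeta\in\operatorname{spec}F_\tau-\operatorname{spec}F_\tau . \tag{2.6}
$$

From now on $p\le\frac{2n}{n-1}$, and §1 is used with $q=p/2$. Put $L=C_1B$, which does not depend on $K$. Call $(\tau_1,\dots,\tau_n)\in\mathcal T^n$ *transverse* if

$$
\sum_{j=1}^n|\zeta[\tau_j]|\ge\frac LK|\zeta'|\qquad\text{for all }\zeta\in\mathbb R^n. \tag{2.7}
$$

Finally, set

$$
r=18AK^2,\qquad\varphi=\psi_r/\|\psi_r\|_p,\qquad u_\tau=|F_\tau|^2*\varphi^2 .
$$

**Lemma 5.** *If $(\tau_1,\dots,\tau_n)$ is transverse, then*

$$
\Lambda(u_{\tau_1},\dots,u_{\tau_n})\le C(K)\,\delta^{-\varepsilon}\sum_\alpha\|f_\alpha\|_p^2 .
$$

**Proof.** A vector $\zeta$ orthogonal to all $N_j=(\tau_j,1)$ has $\zeta'=0$ by (2.7), and then $\zeta_n=0$. So the $N_j$ form a basis. By (2.6) and (2.7), the functions $u_{\tau_j}$ satisfy (1.3) with $M=2nC_1$. Let $W$ be given by Lemma 2.

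On $\operatorname{spec}W$ we have $|\zeta'|\le2nK\delta$, again by (2.7). The last bound in (2.5) shows that $(f_\alpha\bar f_\beta)*W=0$ unless $|v_\alpha-v_\beta|\le CK\delta$. By (2.1), each $\alpha$ has at most $CK^d$ such neighbors $\beta$. Expanding $|F_\tau|^2$ and using $2|f_\alpha f_\beta|\le|f_\alpha|^2+|f_\beta|^2$ on the surviving terms, we get

$$
u_\tau*W\le CK^d\sum_\alpha|f_\alpha|^2*\varphi^2*W\qquad\text{for every }\tau .
$$

The right side has $L^{p/2}$-norm at most $C(K)\sum\|f_\alpha\|_p^2$. Insert this in (1.4). ∎

**Lemma 6.** *Let $d\ge0$ and $dp\le2(d+1)$. Then $\mathcal D_d(A,\delta)\le C\delta^{-\varepsilon}$ for every $A\ge1$ and $\varepsilon>0$.*

**Proof.** We keep $p$ fixed and use induction on $d$. The case $d=0$ is (2.4). Let $d\ge1$, and note that the condition on $p$ also holds for $d-1$. Take an $(A,\delta)$-family with $\delta\le1/K$, where $K$ will be chosen last. Fix $y\in\mathbb R^n$ and put

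$$
g_\tau(x)=F_\tau(x)\varphi(y-x),\qquad\text{so that}\quad\|g_\tau\|_2^2=u_\tau(y).
$$

*Step 1. The $g_\tau$, with the points $\tau$, form a $(C,1/K)$-family.*

Condition (2.1) is clear. A frequency of $g_\tau$ has the form $\xi+\eta$, where $\xi\in\operatorname{spec}f_\alpha$, $|v_\alpha-\tau|\le1/K$ and $|\eta|\le1/r$. The quantity $Q=|v-\tau|^2+K^{-2}$ is within a factor $3$ of $|v-v_\alpha|^2+K^{-2}$. Hence

$$
\frac Q{3A}\le h(v)+K^{-2}-\xi[v]\le6AQ,\qquad|\eta[v]|\le\frac{2+|v-\tau|}r\le\frac{3K^2Q}r=\frac Q{6A}.
$$

So (2.2) holds with the function $h+K^{-2}$ and the constant $7A$.

Call a subset of $\mathcal T$ *narrow* if it lies within $L/K$ of an affine hyperplane. Lemma 3(ii) and the induction hypothesis give

$$
\Big\|\sum_{\tau\in\mathcal N}g_\tau\Big\|_p\le C_2K^\varepsilon\Big(\sum_{\tau\in\mathcal T}\|g_\tau\|_p^2\Big)^{1/2}\qquad\text{for narrow }\mathcal N, \tag{2.8}
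$$

with $C_2$ independent of $K$.

*Step 2. A set $\mathcal T'\subset\mathcal T$ which is not narrow contains a transverse tuple.*

For $\zeta'\ne0$, the distance from $\tau$ to the hyperplane $\{\zeta[v]=0\}$ is $|\zeta[\tau]|/|\zeta'|$. Hence

$$
\max_{\tau\in\mathcal T'}|\zeta[\tau]|\ge\frac LK|\zeta'|\qquad\text{for all }\zeta .
$$

In particular, the vectors $(\tau,1)$, $\tau\in\mathcal T'$, span $\mathbb R^n$. Choose $n$ of them, $(\tau_j,1)$, with determinant of largest absolute value. By Cramer's rule, each of the others is a combination of these with coefficients in $[-1,1]$. Therefore $|\zeta[\tau]|\le\sum_j|\zeta[\tau_j]|$ for $\tau\in\mathcal T'$, and (2.7) follows.

*Step 3. The recursion.*

List $\mathcal T$ in decreasing order of $\|g_\tau\|_2$, and let $\mathcal N$ be the longest narrow initial segment. If $\mathcal N\ne\mathcal T$, then $\mathcal N$ together with the next element contains a transverse tuple $(\tau_j)$. The spectrum of each $g_\tau$ has bounded diameter, by (2.6). So (1.1) and the ordering give

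$$
\|g_\tau\|_p\le C\|g_\tau\|_2\le C\prod_{j=1}^n\|g_{\tau_j}\|_2^{1/n}\qquad\text{for }\tau\notin\mathcal N .
$$

Together with (2.8), this shows that for every $y$

$$
\Big\|\sum_\tau g_\tau\Big\|_p\le C_2K^\varepsilon\Big(\sum_\tau\|g_\tau\|_p^2\Big)^{1/2}+CK^d\sum_{\text{transverse}}\ \prod_{j=1}^nu_{\tau_j}(y)^{\frac1{2n}} .
$$

Take the $L^p$-norm in $y$. Since $\|\varphi\|_p=1$, Fubini's theorem and Minkowski's inequality yield

$$
\Big\|\sum_\alpha f_\alpha\Big\|_p\le C_2K^\varepsilon\Big(\sum_\tau\|F_\tau\|_p^2\Big)^{1/2}+CK^d\sum_{\text{transverse}}\Lambda(u_{\tau_1},\dots,u_{\tau_n})^{1/2}.
$$

Apply Lemma 3(i) to each $F_\tau$ and Lemma 5 to each transverse tuple. The result is

$$
\mathcal D_d(A,\delta)\le C_2K^\varepsilon\,\mathcal D_d(A,K\delta)+C(K)\delta^{-\varepsilon}\qquad(\delta\le1/K). \tag{2.9}
$$

Now fix $K$ with $K^\varepsilon\ge2C_2$. Then $X(\delta)=\delta^{2\varepsilon}\mathcal D_d(A,\delta)$ satisfies $X(\delta)\le\frac12X(K\delta)+C(K)$ for $\delta\le1/K$. It is bounded on $[1/K,1]$ by (2.4), and hence on $(0,1]$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

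To obtain (0.2), it remains to check (2.2) for caps of $S$. From here on, constants may depend on $S$.

**Proposition 1.** *Let $2\le p\le\frac{2n}{n-1}$, $\kappa\ge1$ and $0<\delta\le1$. Let $\mathcal E\subset S$ be $\delta$-separated. For $z\in\mathcal E$, let $f_z$ have spectrum within distance $\delta^2$ of the cap $S\cap B(z,\kappa\delta)$. Then*

$$
\Big\|\sum_{z\in\mathcal E}f_z\Big\|_p\le C_{\varepsilon,\kappa}\,\delta^{-\varepsilon}\Big(\sum_{z\in\mathcal E}\|f_z\|_p^2\Big)^{1/2}. \tag{2.10}
$$

**Proof.** We may assume $\delta$ small, since otherwise $\mathcal E$ has bounded size. After splitting $\mathcal E$ into boundedly many parts and rotating, we may also assume that all the caps lie on a graph

$$
\xi_y=(y,-\phi(y)),\quad y\in U,\qquad|\nabla\phi|\le1,\qquad\lambda^{-1}I\le D^2\phi\le\lambda I,
$$

where $U\subset\mathbb R^d$ is a ball and $\lambda=\lambda(S)$. For $y,w\in U$ and $v\in\mathbb R^d$, Taylor's formula gives

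$$
\xi_w[v]-\xi_y[v]\le(w-y)\cdot(v-\nabla\phi(y))-\frac{|w-y|^2}{2\lambda}\le\lambda|v-\nabla\phi(y)|^2-\frac{|w-y|^2}{4\lambda}.
$$

Also $|v-\nabla\phi(w)|^2\le2|v-\nabla\phi(y)|^2+2\lambda^2|w-y|^2$. Put $c=1/(8\lambda^3)$ and define a variant of the Legendre transform,

$$
h_0(v)=\sup_{w\in U}\big(\xi_w[v]+c|v-\nabla\phi(w)|^2\big).
$$

The two inequalities above, and the choice $w=y$, show that

$$
c|v-\nabla\phi(y)|^2\le h_0(v)-\xi_y[v]\le(\lambda+2c)|v-\nabla\phi(y)|^2 .
$$

For $z=(z',z_n)\in\mathcal E$ let $v_z=\nabla\phi(z')$. These points are $\delta/(2\lambda)$-separated, so (2.1) holds. A frequency of $f_z$ has the form $\zeta=\xi_y+\eta$ with $|\nabla\phi(y)-v_z|\le\lambda\kappa\delta$ and $|\eta|\le\delta^2$. Since $|\eta[v]|\le3\delta^2(1+|v-v_z|^2)$, for small $\delta$ we get

$$
\frac c4|v-v_z|^2-C_3\delta^2\le h_0(v)-\zeta[v]\le C_3\big(|v-v_z|^2+\delta^2\big),\qquad C_3=C_3(\lambda,\kappa).
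$$

Thus (2.2) holds with $h=h_0+2C_3\delta^2$ and $A=A(S,\kappa)$, and Lemma 6 applies. ∎

**Remark.** Partition $S$ into cells $U_z\subset B(z,\kappa\delta)$, $z\in\mathcal E$. Let $\sigma$ be the surface measure, $g\in L^1(\sigma)$ and $R\ge\delta^{-2}$. Taking $f_z(x)=\psi(x/R)\int_{U_z}g(\xi)e(x\cdot\xi)\,d\sigma$ in (2.10) gives

$$
\Big\|\int_Sg(\xi)e(x\cdot\xi)\,d\sigma\Big\|_{L^p(\omega_R)}\le C_{\varepsilon,\kappa}\,\delta^{-\varepsilon}\Big(\sum_z\Big\|\int_{U_z}g(\xi)e(x\cdot\xi)\,d\sigma\Big\|_{L^p(\omega_R)}^2\Big)^{1/2},
$$

with the positive, rapidly decaying weight $\omega_R(x)=\psi(x/R)^p$. This is the form in which (0.2) appears in [B], Proposition 1.

## (3). Exponential Sums and Applications

The deductions in this section follow [B].

**Proposition 2.** *Let $p=\frac{2n}{n-1}$ and $0<\rho\le D$, and let $\mathcal E\subset DS$ be $\rho$-separated. For every ball $B_R$ of radius $R\ge D\rho^{-2}$,*

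$$
\Big(\frac1{|B_R|}\int_{B_R}\Big|\sum_{z\in\mathcal E}a_ze(x\cdot z)\Big|^pdx\Big)^{1/p}\le C_\varepsilon\Big(\frac D\rho\Big)^\varepsilon\Big(\sum|a_z|^2\Big)^{1/2}. \tag{3.1}
$$

**Proof.** A dilation reduces to $D=1$, and a change in the arguments of the $a_z$ centers $B_R$ at $0$. Apply Proposition 1 with $\delta=\rho$ and $f_z(x)=a_ze(x\cdot z)\psi(x/R)$. We have $\|f_z\|_p=CR^{n/p}|a_z|$, while $\psi(x/R)$ is bounded below on $B_R$. ∎

**Proposition 3.** *Let $T\in GL_n(\mathbb R)$, $\|T\|\ge1$, and $\mathcal E=\mathbb Z^n\cap T(S)$. For $p\le\frac{2n}{n-1}$,*

$$
\Big\|\sum_{z\in\mathcal E}a_ze(x\cdot z)\Big\|_{L^p(\mathbb T^n)}\le C_\varepsilon\|T\|^\varepsilon\Big(\sum|a_z|^2\Big)^{1/2}. \tag{3.2}
$$

*In particular, taking $T=D\cdot I$, inequality (0.1) holds.*

**Proof.** By Hölder's inequality we may take $p=\frac{2n}{n-1}$. Let $f$ be the sum in (3.2). The set $T^{-1}\mathcal E\subset S$ is $\|T\|^{-1}$-separated. Proposition 2 therefore bounds the average of $|f((T^{-1})^*x)|^p$ over $B_R$ for all large $R$. By periodicity, this average tends to $\int_{\mathbb T^n}|f|^p$ as $R\to\infty$. ∎

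Taking for $S$ the unit sphere, we obtain

**Corollary 4.** *If $-\Delta f=Ef$ on $\mathbb T^n$, with $n\ge2$ and $E\ge1$, then $\|f\|_{2n/(n-1)}\le C_\varepsilon E^\varepsilon\|f\|_2$.*

**Corollary 5.** *Let $n\ge1$ and $p=\frac{2(n+1)}n$. Let $\Phi$ be a $C^2$ function with definite Hessian on a neighborhood of a closed ball $U\subset\mathbb R^n$. For every integer $N\ge1$,*

$$
\Big\|\sum_{z\in\mathbb Z^n\cap NU}a_z\,e\big(x\cdot z+N^2t\,\Phi(z/N)\big)\Big\|_{L^p([0,1]^{n+1})}\le C_\varepsilon N^\varepsilon\Big(\sum|a_z|^2\Big)^{1/2}. \tag{3.3}
$$

**Proof.** The points $(z/N,\Phi(z/N))$ are $\frac1N$-separated on the graph of $\Phi$. Proposition 2, in dimension $n+1$, bounds the $L^p$-average of the corresponding sum over the cube $[0,N^2]^{n+1}$. Write the points of this cube as $(Nx,N^2t)$, with $x\in[0,N]^n$ and $t\in[0,1]$, and use periodicity in $x$. ∎

For $\Phi(y)=\sum\alpha_iy_i^2$ with all $\alpha_i>0$, (3.3) is the Strichartz inequality of [B] on rational and irrational tori.
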